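# Minimal elliptic curves and base points on hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which components of the moduli spaces of polarized hyperkähler manifolds of $\mathrm{K3}^{[n]}$ or generalized Kummer type have a general member containing an elliptic curve in the minimal curve class. It follows that generic base-point-freeness fails on infinitely many components of both types. We also show that Mayer's theorem has no analogue independent of the dimension: for every $k$ there is a big and nef line bundle on such a manifold whose first $k$ multiples have a common base point.

## 1. Introduction

We work over $\mathbb C$. On a K3 surface, $2L$ is base-point-free for every big and nef $L$, and the polarization of a general polarized K3 surface is base-point-free (Mayer [May]). Varesco's paper [Va] is motivated by the two corresponding questions in higher dimension.

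1. Is the polarization of a general polarized hyperkähler manifold base-point-free?
2. Is $2L$, or some other fixed multiple of $L$, base-point-free for every big and nef $L$?

**Previous results.** Write $q$ for the Beauville–Bogomolov form and $\operatorname{div}$ for divisibility in $H^2(X,\mathbb Z)$.

Question 1 has a positive answer for $\mathrm{K3}^{[2]}$ type (Rieß [R2]). For $\mathrm{Kum}^n$ type, Varesco [Va] obtained a positive answer when $\operatorname{div}L=1$, and for $n\le4$ outside finitely many cases. Debarre [De] and Pilastro [Pi] did so when $q(L)$ is large in terms of $n$ and $\operatorname{div}L$.

Concerning Question 2, fixed divisors are described by Rieß [R1] and by Agostini–Höring [AH], who note that the freeness of $|2L|$ is unclear in higher dimension. For ample $L$, a multiple linear in the dimension is free by Han [Ha], and a proof of Fujita's bound has been announced [OAI].

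Elliptic curves of minimal degree were studied by Nesterov–Oberdieck [NO]. They treated Fano varieties of lines, discussed an exceptional Kummer fourfold case, and related counts to Gromov–Witten invariants under a transversality assumption. Kapustka–Kapustka–Mongardi [KKM] treated double EPW sextics and cubes.

**New results.** Let $(X,L)$ be a primitively polarized manifold of $\mathrm{K3}^{[n]}$ or $\mathrm{Kum}^n$ type, $n\ge2$. Its *minimal class* is
$$\ell=q(L,\cdot)/\operatorname{div}L\in H_2(X,\mathbb Z),\qquad L\cdot\ell=q(L)/\operatorname{div}L .$$
The lattice $H^2(X,\mathbb Z)$ is canonically the orthogonal complement of a primitive vector $v$ in the Mukai lattice. Let $T(X,L)$ be the saturation of $\mathbb Zv+\mathbb ZL$. It is an even positive definite lattice of rank two. A *root* is a vector of square $2$.

**Theorem A.** *Let $(X,L)$ be general in any component of the moduli space.*

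1. *If $X$ is of $\mathrm{K3}^{[n]}$ type, it contains an integral curve of geometric genus one and class $\ell$.*
2. *If $X$ is of $\mathrm{Kum}^n$ type, it contains such a curve if and only if $T(X,L)$ has no root.*

**Theorem B.** *Let $(X,L)$ be any primitively polarized manifold of $\mathrm{K3}^{[n]}$ type, or of $\mathrm{Kum}^n$ type with $T(X,L)$ root-free.*

1. *If $q(L)=\operatorname{div}L$, then $L$ has base points and $2L$ is not very ample.*
2. *If $q(L)=2\operatorname{div}L$, then $L$ is not very ample.*

*For example, let $n\equiv13\pmod{16}$ and $n\ge29$. The moduli space of $\mathrm{Kum}^n$ type with $q(L)=\operatorname{div}L=4$ is non-empty, and the polarization of every member has base points.*

Thus the generic base-point-freeness sought in [Va] is false in general. The $\mathrm{K3}^{[n]}$ cases with $q(L)=2$ have been studied through their antisymplectic involutions [FMOS], and we claim no novelty for those cases of Theorem B.

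**Theorem C.** *There is a constant $C$ with the following property. For every $k\ge1$ and each of the two series, there are a projective manifold $X$ in that series with $\dim X\le Ck^4$ and a big and nef line bundle $L$ on $X$ such that $|L|,|2L|,\dots,|kL|$ have a common base point.*

This answers Question 2 negatively. We do not settle its variant for ample $L$, and we do not prove a converse to Theorem B.

The main idea for Theorem A is to apply Fourier–Mukai transforms of the *elliptic curve* to a family of stable objects. This moves the curve between hyperkähler manifolds of different dimensions with the same lattice $T$ (§3). It then suffices to construct one curve for each $T$ (§§4–5). Theorem C is proved independently in §7.

## 2. Preliminaries

### 2.1. Components

Let $\Lambda$ be the Mukai lattice of a K3 surface, respectively of an abelian surface. There is a canonical, deformation invariant $O(\Lambda)$-orbit of identifications $H^2(X,\mathbb Z)=v^\perp\subset\Lambda$, with $v^2=2n-2$, respectively $2n+2$ ([Mar, Cor. 9.5], [Wi, Thm. 4.9]). Hence $H_2(X,\mathbb Z)=\Lambda/\mathbb Zv$, and $\ell$ generates $T/\mathbb Zv$.

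The components of the polarized moduli spaces correspond bijectively to isometry classes of pairs $(T,v)$ ([Ap], [On]). Here $T$ is even, positive definite and of rank two, $v\in T$ is primitive, and $v^2\ge6$ in the Kummer case. The component $\mathcal M(T,v)$ is irreducible and quasi-projective.

Let $\Sigma(T,v)\subset\mathcal M(T,v)$ consist of the pairs admitting a morphism $f:E\to X$ from a smooth genus one curve with $f_*[E]=\ell$. Such an $f$ is birational onto its image, since $\ell$ is primitive. Maps of fixed genus and degree form a family of finite type, so $\Sigma(T,v)$ is constructible. Call $(T,v)$ *elliptic* if $\Sigma(T,v)$ is Zariski dense.

### 2.2. Curve classes on the standard models

Let $X=S^{[n]}$ or $\mathrm{Kum}^n(S)$. Then $H^2(X,\mathbb Z)=H^2(S,\mathbb Z)\oplus\mathbb Z\delta$, where $-\delta$ is the first Chern class of the tautological bundle of $\mathcal O_S$.

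Suppose $\beta\in H_2(X,\mathbb Z)$ pairs with $H^2(S,\mathbb Z)$ as a primitive class $H$ does, and $\beta\cdot\delta=b$. Then $\beta$ is primitive and is represented by $(0,H,\pm b)\in\Lambda$. The preimage $T\subset\Lambda$ of $\mathbb Z\beta$ has Gram matrix
$$\begin{pmatrix}v^2&b\\ b&H^2\end{pmatrix}.$$

Assume that $T$ is positive definite and $\beta$ is a Hodge class. In the Kuranishi space, $\beta$ stays Hodge along a smooth hypersurface $\mathrm{Def}(X,\beta)$. Its very general member has Picard rank one and is projective by Huybrechts' criterion. It lies in $\mathcal M(T,v)$, with $\ell=\pm\beta$.

### 2.3. Stable objects

Let $S$ be a projective K3 or abelian surface with algebraic Mukai lattice $N$. We use the following standard results ([Br], [BM1], [BM2] for K3 surfaces, and [Br, §15], [MYY], [Yo] for abelian surfaces).

**(F1)** Consider central charges $Z:N\to\mathbb C$ whose real kernel is negative definite and contains no $(-2)$-class of $N$. The distinguished component of the stability manifold is a covering of the space of such charges with the appropriate orientation. The class $a$ of a stable object satisfies $a^2\ge-2$. Semistable objects of bounded mass have finitely many classes, and the walls for a given class are locally finite.

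**(F2)** Let $v$ be primitive with $v^2>0$, and let $\sigma$ lie on no wall for $v$. For a K3 surface, $X_\sigma(v):=M_\sigma(v)$ is projective of $\mathrm{K3}^{[n]}$ type. For an abelian surface and $v^2\ge6$, a fibre $X_\sigma(v)$ of the Albanese map $M_\sigma(v)\to S\times\hat S$ is projective of Kummer type. For an abelian surface and $v^2=2$, $M_\sigma(v)$ is an abelian variety isogenous to $S\times\hat S$.

**(F3)** The Mukai map $\theta:v^\perp\to H^2(X_\sigma(v),\mathbb Z)$ is a Hodge isometry giving the identification of §2.1. On algebraic classes it is given by determinant line bundles. For a family over a curve $E$, with integral functor $\Phi:D^b(E)\to D^b(S)$, we have $\theta(x)\cdot E=(x,v(\Phi\mathcal O_E))$.

**(F4)** Suppose $Z_\sigma(v)\in\mathbb R_{<0}$ and $\operatorname{Im}Z_\sigma=(w,\cdot)$. If $\sigma$ lies on no wall, $\theta(w)$ is ample on $X_\sigma(v)$. In general, $\theta(w)$ is nef on $X_{\sigma'}(v)$ for $\sigma'$ in any chamber whose closure contains $\sigma$.

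## 3. Ellipticity depends only on the lattice

**Proposition 3.1.** *Fix one of the two series, and suppose $(T,v)$ is elliptic. Then $(T,v')$ is elliptic for every primitive $v'\in T$ (with $v'^2\ge6$ in the Kummer case). In the Kummer case, $T$ has no root.*

### 3.1. Auxiliary surfaces

Let $\varphi$ be a primitive vector of the dual lattice $T^*\subset T_{\mathbb R}$. Define a lattice $N=T\oplus\mathbb Zp$ by
$$p^2=0,\qquad (p,u)=(\varphi,u)\quad(u\in T).$$
Some $u\in T$ satisfies $(p,u)=1$. Hence $N\cong U\oplus\langle2e\rangle$, where $U$ is the hyperbolic plane and $2e=\operatorname{disc}(T)|\varphi|^2$. So $N$ is the algebraic Mukai lattice of any K3 or abelian surface $S$ of Picard rank one and degree $2e$.

Identify $T_{\mathbb R}$ isometrically with $\mathbb C$, with the orientation required by (F1). Let $R_0$ be the covering radius of $T$, and choose $\tau\in T$ with $|\tau-\varphi|\le R_0$. For $s\in[0,1]$, define
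$$Z_s|_T=\mathrm{id},\qquad Z_s(p)=(1-s)\varphi+s\tau .$$
Thus $Z_0$ is the orthogonal projection, and $Z_1(N)=T$.

Fix $R\ge|v|,|v'|$ and assume $|\varphi|^2>(R+R_0)^2+2$. If $a\in N$ has $p$-coefficient $k\neq0$ and $|Z_s(a)|\le R$, then
$$a^2=|Z_0(a)|^2-k^2|\varphi|^2\le(R+|k|R_0)^2-k^2|\varphi|^2<-2. \tag{1}$$
The same estimate shows that $\ker Z_s$ is negative definite. By (F1), the path $Z_s$ lifts to a path of stability conditions $\sigma_s$.

Let $u\in T$ be primitive with $|u|\le R$. By (1), a stable factor of a $\sigma_s$-semistable object of class $u$ has class in $T\cap(0,1]u=\{u\}$. So the path meets no wall for $u$.

Put $\sigma=\sigma_1$. Then $X_\sigma(v)=X_{\sigma_0}(v)$. By (F4), it is polarized by a generator of $T\cap v^\perp$, and so it is a point of $\mathcal M(T,v)$. The same holds for $v'$.

### 3.2. Transforming a family

Let $E$ be a smooth genus one curve. Call $\mathcal F\in D^b(S\times E)$ a *minimal family of class $u$* if:

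- its fibres $F_z$ are $\sigma$-stable of class $u$ and of a fixed phase;
- its functor $\Phi$ maps the numerical Grothendieck group of $E$ isomorphically onto $T$.

A minimal family defines a non-constant map $E\to M_\sigma(u)$, since for a constant map the image of the Grothendieck group would have rank one.

**Lemma 3.2.** *If a minimal family exists, then one exists for every primitive class in $T$.*

*Proof.* Let $\mathcal F$ be minimal of class $u$, and put $\gamma=v(\Phi\mathcal O_E)$, so that $(u,\gamma)$ is a basis of $T$. Rotate $\sigma$ so that the $F_z$ have phase $1$. We claim that $\Phi(P)$ is stable for every line bundle $P$ on $E$.

Let $G$ be a stable object, and set $K=R\mathrm{pr}_{E*}R\mathcal Hom(\mathrm{pr}_S^*G,\mathcal F)$. Its derived fibres are $R\operatorname{Hom}(G,F_z)$, and
$$R\operatorname{Hom}(G,\Phi P)=R\Gamma(E,K\otimes P).$$

Suppose $G$ has phase $\ge1$. Then $\operatorname{Hom}^i(G,F_z)$ vanishes for all $z$ if $i<0$, and for general $z$ if $i=0$. Torsion in $\mathcal H^0(K)$ would contribute to a derived fibre in degree $-1$. Hence $K$ lies in degrees $\ge1$, and $\operatorname{Hom}(G,\Phi P)=0$.

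Suppose $G$ has phase $\le1$. By Serre duality, $\operatorname{Hom}^i(G,F_z)$ vanishes for all $z$ if $i>2$, and for general $z$ if $i=2$. Hence $K$ lies in degrees $\le2$ and $\mathcal H^2(K)$ is torsion. Therefore
$$\operatorname{Hom}(\Phi P,G[-1])^*=\operatorname{Hom}^3(G,\Phi P)=H^1(E,\mathcal H^2(K)\otimes P)=0 .$$

It follows that all stable factors of $\Phi P$ have phase in $(0,1)$, so each has $\operatorname{Im}Z>0$. Since $Z(N)=Z(T)$, the group $\operatorname{Im}Z(N)$ is generated by $\operatorname{Im}Z(\gamma)=\operatorname{Im}Z(\Phi P)$. So there is only one factor, which proves the claim.

Compose $\Phi$ with the Poincaré equivalence $D^b(\operatorname{Pic}^kE)\to D^b(E)$. By the claim, the result is a minimal family of class $\gamma+ku$. Shifting changes the sign of the class. We thus reach every $u'$ for which $(u,u')$ is a basis. By the Euclidean algorithm, repeating this reaches every primitive vector. ∎

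### 3.3. Proof of Proposition 3.1

The primitive embedding $T\subset\Lambda$ is unique up to isometry. Let $\mathcal P$ be the quotient of the period domain of $T^\perp$ by $O(T^\perp)$. The period maps of $\mathcal M(T,v)$ and $\mathcal M(T,v')$ to $\mathcal P$ are algebraic and quasi-finite, and all three spaces have the same dimension.

For each $\varphi$, the periods of the surfaces of §3.1 include the very general points of an irreducible divisor $D_\varphi\subset\mathcal P$, by surjectivity of the period map for surfaces. The manifolds $X_\sigma(v)$ and $X_\sigma(v')$ have the same image in $\mathcal P$. Different values of $|\varphi|$ give different divisors, because the discriminants of $N$ differ.

The complement of $\Sigma(T,v)$ maps into a closed subset of $\mathcal P$ of positive codimension, which contains only finitely many divisors. So for $|\varphi|$ large and $S$ very general, there is a map $E\to X_\sigma(v)$ of class $\ell$.

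As $\operatorname{Br}(E)=0$, this map comes from a family, which is minimal by (F3). Lemma 3.2 gives a minimal family of class $v'$. In the abelian case $S$ is simple, so $S\times\hat S$ contains no elliptic curve, and the new curve lies in an Albanese fibre. By (F3) it has minimal class in $X_\sigma(v')$.

The image in $\mathcal P$ of the constructible set $\Sigma(T,v')$ is therefore dense in infinitely many divisors. So $\Sigma(T,v')$ has full dimension and is dense.

Finally, suppose that $T$ has a root $u$ in the Kummer case. Lemma 3.2 gives a non-constant map from an elliptic curve to $M_\sigma(u)$. By (F2) this variety is isogenous to $S\times\hat S$, a contradiction. ∎

## 4. Proof of Theorem A(1)

Choose a reduced basis $(\gamma,v)$ of $T$:
$$\gamma^2=2a,\quad(\gamma,v)=b,\quad v^2=2c,\qquad0\le b\le a\le c .$$
By Proposition 3.1, it suffices to show that this pair $(T,v)$ is elliptic. Put $h=a+1$, $g=b+1$ and $n=c+1$.

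**Lemma 4.1.** *There are a K3 surface $S$, a primitive ample class $H$ with $H^2=2h-2$, and an integral nodal rational curve $R\in|H|$ with the following property. Let $x_i,y_i\in\mathbb C\subset\mathbb P^1$ be the preimages of the $i$-th node, $1\le i\le h$, and put $\rho_i(u)=(u-x_i)/(u-y_i)$. Then $\rho_1(x_i)/\rho_1(y_i)$ is not a root of unity for any $i>1$.*

*Proof.* We use the degeneration of Bryan–Leung [BL]. Take an elliptic K3 surface $S_0$ with a section $\Gamma$ and nodal fibres $F_1,F_2$. Attach to $\Gamma$ the normalization of $F_1$, and also a chain of $h-1$ consecutive components of the universal cover of $F_2$.

This gives an unramified genus zero stable map $D\to S_0$ of primitive class $H=\Gamma+hF_1$. Its normal bundle is $\omega_D$, so $h^0=0$ and $h^1=1$. Its deformation space over $\mathrm{Def}(S_0)$ is therefore finite over the base and has dimension at least $19$. Hence it dominates $\mathrm{Def}(S_0,H)$.

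Deform along a very general arc. At a very general point of the arc the surface has Picard rank one, so the image curve is integral. It is nodal, because all rational curves in the primitive class of a general polarized K3 surface are nodal (Chen [Ch]). After a base change, the preimages of the nodes are sections.

Let node $1$ be the deformation of the node of $F_1$. Away from that point and from $F_2$, the map $D\to S_0$ is an embedding. So for $i>1$, both $x_i$ and $y_i$ specialize to the chain over $F_2$. A node of $D$ then separates the limits of $x_1,y_1$ from those of $x_i,y_i$.

Consequently the cross-ratio $\rho_1(x_i)/\rho_1(y_i)$ tends to $1$. It is not identically $1$, because the four points are distinct. So it is non-constant, and a very general point of the arc has the required property. ∎

**Step 1: weights.** We choose positive integers $\alpha_i,n_i$, for $1\le i\le g$, such that $\sum\alpha_in_i=n$ and $\rho=\prod_{i\le g}\rho_i^{\alpha_i}$ satisfies
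$$\rho(x_i)\ne\rho(y_i)\qquad(g<i\le h). \tag{2}$$

If $g=1$, take $\alpha_1=1$ and $n_1=n$. If $g\ge2$, take $\alpha_2=\dots=\alpha_g=1$. By Lemma 4.1, each of the $a-b$ conditions (2) excludes at most one value of $\alpha_1$. Choose an allowed $\alpha_1\in\{1,\dots,c-b+1\}$, and put $n_1=\dots=n_{g-1}=1$ and $n_g=c-b+2-\alpha_1$.

**Step 2: a curve in $S\times E$.** Evaluation at the nodes identifies $H^0(\mathcal O_R(R))=H^0(\omega_R)$ with $\mathbb C^h$. So the smoothing parameters $t_1,\dots,t_h$ of the nodes are local coordinates on $|H|$.

Let $V$ be the germ $t_{g+1}=\dots=t_h=0$. Normalizing the last $h-g$ nodes gives a family $\nu_t:C_t\to S$ of curves of arithmetic genus $g$ over $V$.

Let $A_1,\dots,A_g$ be the vanishing cycles, completed to a symplectic basis by cycles $B_i$. Let $\omega_t$ be the section of the dualizing sheaf with $A_i$-periods $2\pi\sqrt{-1}\,\alpha_i$, with the cycles oriented so that $\omega_0=d\log\rho$. By the standard asymptotics of periods [Fa, Ch. III],
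$$Q_i(t):=\exp\int_{B_i}\omega_t=t_i^{\alpha_i}\cdot(\text{a holomorphic unit}).$$
Change coordinates so that $Q_i=t_i^{\alpha_i}$.

For small $\kappa\ne0$, choose $t$ with $Q_i(t)=\kappa^{n_i}$ for all $i\le g$. Then $C=C_t$ is smooth, and
$$\psi=\exp\int\omega_t:\ C\longrightarrow E=\mathbb C^*/\kappa^{\mathbb Z}$$
is well defined. Its degree is $\sum_i\psi_*A_i\cdot\psi_*B_i=\sum\alpha_in_i=n$.

For $i>g$, the ratio of the values of $\psi$ at the two preimages of the $i$-th node has a representative in $\mathbb C^*$ that tends to $\rho(x_i)/\rho(y_i)\neq1$ as $\kappa\to0$. For small $\kappa$ it does not lie in $\kappa^{\mathbb Z}$. Hence $(\nu_t,\psi):C\to S\times E$ is a closed embedding.

As $C$ is flat of degree $n$ over $E$, we obtain a morphism $f:E\to X=S^{[n]}$. Its class $\beta$ pairs with $H^2(S,\mathbb Z)$ as $H$ does, and
$$\beta\cdot\delta=-\deg\psi_*\mathcal O_C=g-1=b.$$
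By §2.2, the associated pair is $(T,v)$.

**Step 3: rigidity.** A small deformation of $f$, with $E$ and $X$ fixed, is a deformation of $C$ in $S\times E$. Its projection to $S$ remains in $V$.

The periods of $\psi^*(dz/z)$ lie in a fixed lattice, so they are constant. Hence the $A_i$-periods and the $Q_i$ do not change. The $Q_i$ are local coordinates on $V$ at $t$, so $C\to S$ is unchanged, and $\psi$ changes only by a translation. Thus $\dim_f\operatorname{Mor}(E,X)=1$.

**Step 4: deformation.** The space of maps from $E$ to the fibres of the Kuranishi family has dimension at $f$ at least
$$\dim\mathrm{Def}(X)+\chi(E,f^*T_X)=\dim\mathrm{Def}(X).$$
It maps into the hypersurface $\mathrm{Def}(X,\beta)$, with a fibre of dimension one at $f$. Its image therefore contains a non-empty open subset of that hypersurface. By §2.2, $(T,v)$ is elliptic. ∎

## 5. Proof of Theorem A(2)

Necessity is part of Proposition 3.1. Assume now that $T$ has no root. We find the curves on a K3 surface in the fixed locus of the involution induced by $-1$. Such fixed loci were studied in [KMO].

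**Lemma 5.1.** *There are a basis $(v,\gamma)$ of $T$ with $v^2\ge6$, and vectors $x\in(\frac12+\mathbb Z)^{16}$ and $m\in\mathbb Z^{16}$, such that $(x,m)$ has the same Gram matrix as $(v,\gamma)$ for the Euclidean product, and exactly four or six of the $m_i$ are odd.*

*Proof.* We use Gauss's theorem that every non-negative integer is a sum of three triangular numbers. We also use Cauchy's lemma: if $A,B$ are odd and $B^2<4A$, there are four integers with sum $B$ and sum of squares $A$.

Take a basis with $v^2=2a$, $(v,\gamma)=b$, $\gamma^2=2c$ and $0\le b\le a\le c$. Since $T$ has no root, $a\ge2$. Put
$$\tau=\lfloor b/4\rfloor,\qquad A=2c-4\tau-3\ge1,\qquad B=2b-8\tau-3\in\{\pm1,\pm3\}.$$
Note that $a-2-2\tau\ge0$. Define the sixteen pairs $(x_i,m_i)$ in three blocks.

- Write $\tau=\sum_{i=1}^3s_i(s_i+1)/2$ with $s_i\ge0$. Take the six pairs $(s_i+\frac12,s_i)$ and $(s_i+\frac12,s_i+1)$.
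- Take four pairs $(\frac12,m_i)$ with $\sum m_i=B$ and $\sum m_i^2=A$.
- Write $a-2-2\tau=\sum_{i=1}^6s_i'(s_i'+1)/2$. Take the six pairs $(s_i'+\frac12,0)$.

The three blocks contribute to $(x\cdot x,\ x\cdot m,\ m\cdot m)$ as follows:
$$(4\tau+\tfrac32,\ 4\tau+\tfrac32,\ 4\tau+3),\qquad(1,\ \tfrac B2,\ A),\qquad(2a-4\tau-\tfrac52,\ 0,\ 0).$$
The sum is $(2a,b,2c)$. The first block has three odd $m_i$, and the second has one or three.

Cauchy's lemma applies unless $A=1$ and $|B|=3$. In that case $c=2\tau+2\ge b\ge4\tau$, which forces $\tau\le1$ and $B=-3$. Use the sum $-1$ in the second block instead. The first block contains a pair $(\frac12,1)$, and replacing it by $(-\frac12,1)$ restores the totals.

Finally, if $a=2$, replace $(v,x)$ by $(v+\gamma,x+m)$. ∎

For the basis given by the lemma, write $v^2=2n+2$, $(v,\gamma)=b$ and $\gamma^2=2c$. Changing the signs of pairs $(x_i,m_i)$, we may assume $x_i=k_i+\frac12$ with $k_i\ge0$. Then
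$$n+1=2+\sum_i k_i(k_i+1)/2 .$$
The number of odd $m_i$ is congruent to $2c$ modulo $4$. So it is four for $c$ even and six for $c$ odd.

**Step 1: an isotropic class.** Let $S=E_1\times E_2$ be a product of elliptic curves, and let
$$H=\{0\}\times E_2+c\,(E_1\times\{0\}).$$
This symmetric divisor has primitive class and square $2c$. Its multiplicity is odd at exactly four $2$-torsion points if $c$ is even, and at exactly six if $c$ is odd. Label the $2$-torsion points $p_1,\dots,p_{16}$ so that $\operatorname{mult}_{p_i}H\equiv m_i\pmod2$.

Let $\pi:\tilde S\to S$ be their blow-up. Let $W=\tilde S/\pm1$ be the Kummer K3 surface, with exceptional curves $D_i$. For $H'\in H^2(S,\mathbb Z)$, let $H'_W$ be the pushforward of $\pi^*H'$, so that $H'_W\cdot H''_W=2H'\cdot H''$.

The strict transform of $H$ descends to a divisor of class $\frac12(H_W-\sum(\operatorname{mult}_{p_i}H)D_i)$. Therefore
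$$e=\tfrac12\Big(H_W-\sum m_iD_i\Big)$$
is an integral algebraic class. It satisfies $e^2=0$, $e\cdot D_i=m_i$ and $e\cdot H'_W=H\cdot H'$.

**Step 2: embedding $W$.** Send a general point $\pm z\in W$ to the subscheme
$$\{z,-z\}\ \sqcup\ \bigsqcup_iV(\mathfrak m_{p_i}^{k_i}),$$
which has length $n+1$.

Near $p_i$, take linear coordinates $(\xi,\eta)$ and write $z=(t,\lambda t)$. Then $(\lambda,\zeta=t^2)$ are coordinates on $W$. With the convention $\mathfrak m^{-1}=\mathcal O$, the family is locally given by the ideals
$$(\eta-\lambda\xi)\,\mathfrak m^{k_i-1}+\big(\xi^{k_i}(\xi^2-\zeta)\big).$$
These have constant colength, including at $\zeta=0$. So we obtain an injective morphism $\iota:W\to S^{[n+1]}$. Its image lies in a fibre $X\cong\mathrm{Kum}^n(S)$ of the summation map over a $2$-torsion point.

We have $\iota^*H'=H'_W$. The tautological bundle on $W$ injects into the direct sum of a trivial bundle, coming from the fat points, and the pushforward of $\mathcal O_{\tilde S}$. The latter has $c_1=-\frac12\sum D_i$. The cokernel is locally $\mathcal O_W[\xi]/(\xi^2-\zeta,\xi^{k_i})$, which has length $k_i$ along $D_i$. Hence
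$$\iota^*\delta=\sum(k_i+\tfrac12)D_i .$$
So $\beta=\iota_*e$ pairs with $H^2(S,\mathbb Z)$ as $H$ does, and $\beta\cdot\delta=x\cdot m=b$. By §2.2, the associated pair is $(T,v)$.

**Step 3: deforming $W$.** The involution $-1$ acts on $X$ and fixes $\iota(W)$ pointwise. The tangent space to the Hilbert scheme at a fat point is
$$\operatorname{Hom}(\mathfrak m^k/\mathfrak m^{k+1},\mathfrak m^{k-1}/\mathfrak m^k),$$
on which the involution acts by $-1$. So the smooth fixed locus has dimension two at a general point of $\iota(W)$. Therefore $\iota$ identifies $W$ with a component of the fixed locus.

The involution acts trivially on $H^2(X,\mathbb Z)$, so it extends fibrewise to the Kuranishi family. Its fixed locus is smooth over the base, and we obtain K3 surfaces $W_t\subset X_t$.

**Step 4: the elliptic pencil.** Let $t\in\mathrm{Def}(X,\beta)$ be very general. The symplectic form of $X_t$ restricts to that of $W_t$ and vanishes on $\beta$. So $e\in\operatorname{Pic}W_t$. By Riemann–Roch, after possibly changing its sign, $e$ is effective, and then its class in $X_t$ is $\ell$.

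Every curve in $X_t$ has class a positive multiple of $\ell$. Hence every member of $|e|$ is integral. Since $e^2=0$, the system $|e|$ is an elliptic pencil. Its general member is a smooth elliptic curve of class $\ell$.

Thus $(T,v)$ is elliptic, and Proposition 3.1 completes the proof. ∎

## 6. Proof of Theorem B

By Theorem A, a general member of the component admits a map $f:E\to X$, birational onto its image, with
$$\deg f^*L=q(L)/\operatorname{div}L.$$
On a genus one curve, a line bundle of degree one has a base point, and a line bundle of degree two cannot define a birational map. This proves (1) and (2) for the general member.

Freeness and very ampleness are open conditions in polarized families, since the higher cohomology vanishes. The component is irreducible, so (1) and (2) hold for every member.

For the example, suppose $q(L)=\operatorname{div}L=4$. Then $(L,T)=\mathbb Z$, so $T$ has a basis $(L,\gamma)$ with Gram matrix
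$$\begin{pmatrix}4&1\\1&2c\end{pmatrix}.$$
Here $v=\pm(4\gamma-L)$ and $v^2=32c-4$. In the Kummer case this gives $n=16c-3$. Every $c\ge1$ occurs by §2.1, and $T$ is root-free exactly when $c\ge2$. ∎

Replacing $4$ by $2d$ in this matrix gives, for every $d\ge2$, infinitely many components of each type with $q(L)=2d$ on which $L$ always has base points.

## 7. Proof of Theorem C

We map a space of matrix pencils to $X$ so that sections of multiples of $L$ become matrix semi-invariants. The idea comes from the base points of theta linear systems on moduli of bundles on curves, found by Raynaud and Hein. That all semi-invariants of low degree can vanish at a semistable pencil is due to Derksen–Makam [DM]. We give an example with three matrices.

### 7.1. Pencils

A *pencil of size $r$* is a triple $A=(A_0,A_1,A_2)$ of linear maps $V_2\to V_1$ between $r$-dimensional spaces. A *submodule* is a pair of subspaces $(U_1,U_2)$ with $A_iU_2\subset U_1$ for all $i$. It is *square* if $\dim U_1=\dim U_2$.

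The pencil is *semistable* if every submodule has $\dim U_1\ge\dim U_2$. It is *stable* if moreover it has no proper non-zero square submodule.

Call $A$ *$K$-singular* if $\det(\sum A_i\otimes B_i)=0$ for all $K\times K$ matrices $B_i$. The $SL(V_1)\times SL(V_2)$-invariant polynomials of degree $Kr$ are spanned by these determinants ([DW]; see also [DM]).

**Lemma 7.1.** *For $r=2(k+1)^2$, there is a pencil $A^\circ$ of size $r$ that is a direct sum of pairwise non-isomorphic stable pencils and is $K$-singular for all $K\le k$.*

*Proof.* Consider unknown vectors $u_{ij},z_{ij}$, for $0\le i,j\le k$, and put $z_{i,k+1}=0$. The $r$ equations
$$u_{ij}=Qu_{i-1,j}\ \ (i\ge1),\qquad z_{ij}=Pz_{i,j+1}+u_{ij},\qquad z_{i0}=0$$
have coefficient matrix $A_0\otimes I+A_1\otimes P+A_2\otimes Q$ for a pencil $A$ of size $r$. Their solutions correspond to the solutions of
$$\sum_{j=0}^kP^jQ^iu_{0j}=0\qquad(0\le i\le k). \tag{3}$$

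Suppose $P,Q$ have size $K\le k$. Cayley–Hamilton gives a non-trivial relation $\sum c_jP^j=0$, and $u_{0j}=c_ju$ solves (3) for every $u$. Since invertible $B_0$ are dense, $A$ is $K$-singular.

In size $k+1$, choose invertible $P,Q$ with $PQ=\zeta QP$, where $\zeta$ is a primitive $(k+1)$-st root of unity. Then (3) becomes $\sum_j\zeta^{ij}P^ju_{0j}=0$, which has only the zero solution by Vandermonde. So one of the determinants is non-zero, and $A$ is semistable.

Put $A$ in block triangular form with stable diagonal blocks. The determinants factor, so for each $K\le k$ some block is $K$-singular. Take one block from each isomorphism class, and add further distinct stable pencils of size one to reach size $r$. ∎

Let $\mathcal U$ be the open set of pairs $(A,y)$ such that $A$ is semistable and $y\in V_1$ lies in no proper square submodule, including the zero submodule. Since $A^\circ$ has finitely many square submodules, $(A^\circ,y^\circ)\in\mathcal U$ for general $y^\circ$.

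A non-stable pencil has a square submodule of some size $0<s<r$. This condition has codimension at least
$$3s(r-s)-2s(r-s)\ge r-1\ge2.$$
Since $\mathcal U$ contains all pairs with $A$ stable and $y\ne0$, its complement has codimension at least two.

### 7.2. Three stable sheaves of equal phase

Fix, independently of $k$, a projective K3 or abelian surface $S$ of Picard rank at least three. Choose smooth very ample curves $C_1,C_2,C_3$ whose classes are part of a basis of $\operatorname{NS}(S)$, with $C_1\cdot C_2\ge3$. Such classes exist because an open cone contains lattice bases arbitrarily far from its boundary.

Choose line bundles $G_i$ on $C_i$ with Euler characteristics $(\chi_1,\chi_2,\chi_3)=(-1,1,0)$. Put
$$v_i=v(G_i)=(0,C_i,\chi_i),\qquad v=rv_1+rv_2+v_3 .$$
Then $v$ is primitive, $v^2\ge6$, and $v^2=O(k^4)$.

Choose $B\in\operatorname{NS}(S)_{\mathbb Q}$ with $B\cdot C_i=\chi_i$, and an ample class $H$. For a large integer $t$, consider Bridgeland's stability condition with $Z=(e^{B+\sqrt{-1}\,tH},\cdot)$. Each $G_i$ has phase $\frac12$.

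We check that $G_i$ is stable. Otherwise it has a proper stable subobject $G$ of phase $\ge\frac12$ in the tilted heart, and $G$ is a sheaf. Write $e^{-B}v(G)=(\rho,D,s)$. Then $0\le H\cdot D\le H\cdot C_i$ and $s\ge\rho t^2H^2/2$. The Hodge index theorem gives
$$-2\le D^2-2\rho s\le(H\cdot C_i)^2/H^2-\rho^2t^2H^2 .$$
For large $t$ this forces $\rho=0$. The sheaf kernel of $G\to G_i$ is then both torsion and torsion-free, so $G$ is a proper subsheaf of $G_i$. This gives $s<0$, a contradiction.

After a rotation, we obtain a stability condition $\sigma_0$ for which all $G_i$ are stable of phase $1$. It has $\operatorname{Im}Z_0=(w_0,\cdot)$, where $w_0$ is rational and $w_0^2>0$.

### 7.3. The manifold and the line bundle

Choose three independent classes in $\operatorname{Ext}^1(G_2,G_1)$ and a non-zero class in $\operatorname{Ext}^1(G_3,G_1)$. These groups have dimensions $C_1\cdot C_2$ and $C_1\cdot C_3$. A pair $(A,y)$ now defines an extension
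$$0\to G_1\otimes V_1\to F_{A,y}\to(G_2\otimes V_2)\oplus G_3\to0 .$$

Let $\mathcal A$ be the abelian category of $\sigma_0$-semistable objects of phase $1$. The $G_i$ are pairwise non-isomorphic simple objects of $\mathcal A$. So a subobject of $F_{A,y}$ in $\mathcal A$ has class
$$(\dim U_1)v_1+(\dim U_2)v_2+\eta v_3, \tag{4}$$
where $(U_1,U_2)$ is a submodule of $A$, $\eta\in\{0,1\}$, and $y\in U_1$ if $\eta=1$.

For $\sigma$ near $\sigma_0$, the $\sigma$-stability of an object of $\mathcal A$ of class $v$ can be tested on its subobjects in $\mathcal A$. Indeed, the $\sigma_0$-Harder–Narasimhan factors of its $\sigma$-stable factors have bounded mass and phase near $1$. They have finitely many possible classes by (F1). For $\sigma$ close enough to $\sigma_0$, their phases therefore equal $1$.

Let $w_1=(1,0,0)$, so that $(w_1,v_i)=1,-1,0$ for $i=1,2,3$. Choose a general real algebraic class $w_2\in v^\perp$ with $(w_2,v_1+v_2)>0$. Keeping $\operatorname{Re}Z_0$ fixed, deform $\sigma_0$ to $\sigma$ with
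$$\operatorname{Im}Z_\sigma=(w_0+\varepsilon_1w_1+\varepsilon_2w_2,\ \cdot\,),\qquad0<\varepsilon_2\ll\varepsilon_1\ll1,\quad\varepsilon_1\in\mathbb Q .$$
Then $\sigma$ lies in a chamber for $v$ whose closure contains the stability condition with $\varepsilon_2=0$.

Let $(A,y)\in\mathcal U$, and consider a proper non-zero subobject of class (4). Either $\dim U_1>\dim U_2$, or its class is a positive multiple of $v_1+v_2$. In both cases $\operatorname{Im}Z_\sigma>0$. So $F_{A,y}$ is $\sigma$-stable, and we obtain a morphism
$$f:\mathcal U\to X=X_\sigma(v).$$
In the abelian case, the image lies in one Albanese fibre because $\mathcal U$ is rational. We have $\dim X=v^2\pm2=O(k^4)$.

Choose $\varepsilon_1$ so that $w_0/\varepsilon_1$ is integral, and put
$$w=w_0/\varepsilon_1+w_1,\qquad L=\theta(w).$$
By (F4), $L$ is nef. It is big because $q(L)=w^2>0$ for small $\varepsilon_1$.

### 7.4. The base point

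The family $F_{A,y}$ is equivariant for $GL(V_1)\times GL(V_2)\times\mathbb C^*$, where the last factor acts on $G_3$. The morphism $f$ is invariant. We have $(w,v_i)=1,-1,0$, and determinant line bundles are multiplicative in exact sequences. So $f^*L$ is the trivial bundle with character
$$(\det V_1\otimes\det V_2^{-1})^{\pm1}.$$

Let $s\in H^0(X,KL)$ with $1\le K\le k$. By the codimension estimate in §7.1, $f^*s$ extends to a polynomial in $(A,y)$. It is invariant under scaling $y$, so it is independent of $y$. It is also $SL(V_1)\times SL(V_2)$-invariant, and it is either zero or homogeneous of degree $Kr$ in $A$.

Thus $f^*s$ is a linear combination of determinants $\det(\sum A_i\otimes B_i)$ with $B_i$ of size $K$. All of them vanish at $A^\circ$. Hence $f(A^\circ,y^\circ)$ is a base point of $|KL|$ for every $K\le k$. ∎
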